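# Structure and satisfiability: how universal is the survey propagation threshold?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity method predicts that random $K$-SAT formulae become unsatisfiable at a density $\alpha_c(K)$, close to $4.267$ for $K=3$. This was recently proved for clauses whose variables are chosen uniformly. What happens when the variables come in species, communities or spatial cells? We show, for every $K\ge3$, that no ensemble with independent clauses, fair signs and sufficiently spread-out variables remains satisfiable beyond $\alpha_c$. An ensemble built on finitely many blocks has threshold exactly $\alpha_c$ if and only if its blocks have the same mean degree, however they are coupled. The proof removes the convexity hypothesis from the interpolation bound.

---

A $K$-SAT formula on $N$ Boolean variables is a list of clauses, each of which is the OR of $K$ literals. The energy of an assignment is the number of clauses it violates, and the formula is satisfiable when the ground state energy $E_0$ vanishes. The variables of a formula are seldom interchangeable. As a simple example, divide them into three equal groups and let each random 3-clause take one variable from each group. Seen from one variable, this formula looks like the same Poisson tree as an ordinary random formula. Does it become unsatisfiable at the same density?

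The ensembles that we shall consider have three ingredients:

- An arbitrary probability law $W$ for the variables $(i_1,\dots,i_K)$ of a clause.
- Independent fair signs for its literals.
- A Poisson number of independent clauses, with mean $\alpha N$.

The *uniform* ensemble takes $K$ distinct variables uniformly. In a *block* ensemble the variables are divided into blocks of sizes $N_s$. A clause first draws a pattern $(s_1,\dots,s_K)$ from an arbitrary law, and then draws distinct variables uniformly from these blocks. The relative degree of block $s$ is
$$D_s=\frac{N}{KN_s}\sum_{j=1}^K\Pr(s_j=s).$$

Let us recall what is known. The value of $\alpha_c$ for the uniform ensemble was predicted from the survey propagation (SP) equations [1,2], and Mézard's lecture [3] asked for a proof. The interpolation method of Franz and Leone and of Panchenko and Talagrand gives rigorous upper bounds [4]. Ding, Sly and Sun established the prediction for large $K$ [5]. In 2026 Carenini proved that the threshold exists, Panchenko characterized it variationally [6], and Achlioptas and Vorobyev identified it with the SP value for every $K\ge3$ [7]. In particular $\alpha_c(3)=4.26678\ldots$

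The upper bound in [4,7] rests on the convexity of $Q\mapsto Q^K$, where $Q$ is an overlap. Convexity is still available in some structured models, such as spatially coupled chains [8]. In the example above, however, $Q^3$ becomes $Q_1Q_2Q_3$, which is not convex, and the argument fails. For fully connected Gaussian spin glasses with finitely many species, this obstacle has been treated by Mourrat [9], by Bates and Sohn [10], and by Chen, Issa and Mourrat [11].

We overcome it here for satisfiability, without requiring any division into species. Two numbers measure how spread out an ensemble is:
$$C(W)=\max_j\,N\sum_iW(i_j=i)^2,\qquad \rho(W)=\max_{j\ge2}\,\mathbb E\sum_iW(i_j=i\mid i_1,\dots,i_{j-1})^2 .$$
The first controls the second moment of the degrees. The second is small when each variable of a clause is hard to guess from the preceding ones. For instance, if $i_1,\dots,i_K$ is a stationary random walk on *any* $D$-regular graph, then $C=1$ and $\rho=1/D$. Below, "whp" means with probability tending to one as $N\to\infty$.

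**Theorem 1.** *Let $K\ge3$, $\alpha>\alpha_c(K)$ and $C<\infty$. There are $\rho_0,c>0$ such that, in every ensemble with $C(W)\le C$ and $\rho(W)\le\rho_0$, the formula is satisfiable with probability at most $e^{-cN}$, and $E_0\ge cN$ whp.*

**Theorem 2.** *Let $K\ge3$ and consider a block ensemble.*

*(a) Suppose that the number of blocks and the pattern law are fixed, and that $N_s/N\to\nu_s>0$. If $D_s\to1$ for all $s$, the formula is satisfiable whp for $\alpha<\alpha_c$ and unsatisfiable whp for $\alpha>\alpha_c$. Otherwise it is unsatisfiable whp already at some $\alpha<\alpha_c$.*

*(b) Let the number of blocks and the pattern law vary freely with $N$, subject to $\min_sN_s\to\infty$ and $\max_s|D_s-1|\to0$. Then $E_0/N\to0$ in probability for $\alpha<\alpha_c$, while $E_0/N$ is whp bounded away from zero for $\alpha>\alpha_c$.*

The result of [7] is the case of one block, and we use it as an input. To state it we need the cavity description of a single variable. Put $\ell(v)=-\ln(1-v)$. Let $\omega$ be a finite measure on $(0,1)$ with $\int\ell\,d\omega<\infty$. Let $A$ and $B$ be independent copies of $\prod(1-b)$, where $b$ runs over a Poisson process of intensity $\omega$. They are the probabilities that the variable receives no warning of one sign and of the other. Define
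$$S(\omega)=-\mathbb E\ln(A+B-AB),\qquad p=\frac{A(1-B)}{A+B-AB},\qquad P(b)=\mathbb E\,\ell(bp).$$
The survey $p$ is the probability that a given literal is forced to be false. We write $p_1,p_2,\dots$ for independent copies of it, and $\Lambda=\mathbb E\,\ell(p_1\cdots p_K)$. We take two facts from [7, Theorem 1.1 and Proposition 7.4]:

- The uniform ensemble is satisfiable whp for $\alpha<\alpha_c$.
- The SP equations at $\alpha_c$ have a nonzero solution $\omega$ of zero complexity. That is, on $(0,1)$,
$$\omega=\tfrac12K\alpha_c\,\mathrm{Law}(p_1\cdots p_{K-1}),\qquad\text{and}\qquad S(\omega)=(K-1)\alpha_c\Lambda. \tag{1}$$

For this solution $0<\Lambda<\infty$ and
$$2\int P\,d\omega-S(\omega)=\alpha_c\Lambda. \tag{2}$$

Although the clause term is no longer convex, the one-variable term is. Convexity of a one-site functional plays the same role in [11]. We prove it for completeness and claim no novelty for it.

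**Lemma 1.** *$S$ is convex. For any two admissible measures $\omega$ and $\omega'$, with $P$ built from $\omega$,*
$$2\int P\,d\omega'-S(\omega')\le2\int P\,d\omega-S(\omega).$$
*If $\omega\neq0$, the function $\sigma(\lambda)=S(\lambda\omega)$ satisfies $\sigma''>0$ for $\lambda>0$.*

*Proof.* With $v=\ln(A/B)$,
$$S=-\mathbb E\ln\sqrt{AB}-\mathbb E\ln\left(2\cosh\frac v2\right)+\sum_{n\ge1}\frac1n\,\mathbb E\,\frac{(AB)^{n/2}}{(2\cosh\frac v2)^n}.$$
The first term is linear in $\omega$. For the second, use
$$\ln\cosh\frac v2=\int_0^\infty\frac{1-\cos\xi v}{\xi\sinh\pi\xi}\,d\xi .$$
For the third, use that $(\cosh\frac v2)^{-n}$ is the characteristic function of a symmetric probability law. Up to affine terms, $S$ is therefore a positive mixture of the quantities
$$|\mathbb EA^{\zeta}|^2=\exp\Big(-2\int\mathrm{Re}\,[1-(1-b)^\zeta]\,d\omega(b)\Big),\qquad \zeta=\tfrac n2+i\xi,\quad n\ge0.$$
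Each is the exponential of a linear function of $\omega$, so it is convex. For $n\ge1$ and $\omega\ne0$ the exponent is nonzero, which gives $\sigma''>0$.

Adding a point $b$ to either Poisson process multiplies $A+B-AB$ by a factor distributed as $1-bp$. The derivative of $S$ at $\omega$ in the direction of $\omega'$ is thus $2\int P\,d(\omega'-\omega)$. The stated inequality says that $S$ lies above its tangent. ∎

The main new ingredient is a correlation inequality. Think of $x$ and $y$ as the probabilities that each of two extra constraints destroys all solutions, and of $\kappa$ as the probability that they do so when imposed together. Call $(x,y,z)$ a *table* if $x,y\ge0$ and $z=x+y-\kappa$ with $\max(x,y)\le\kappa\le1$. Then $|z|\le1$, and for $a,b\in[0,1)$,
$$\begin{aligned}Z_{ab}&:=1-ax-by+abz\\&=(1-a)(1-b)+a(1-b)(1-x)+b(1-a)(1-y)+ab(1-\kappa)\end{aligned}$$
is at least $(1-a)(1-b)$. For a random table, define
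$$e_1(a,b)=\mathbb E\frac{x-bz}{Z_{ab}}-\mathbb E\frac{x}{1-ax},\qquad e_2(a,b)=\mathbb E\frac{z}{Z_{ab}}-\mathbb E\frac{x}{1-ax}\;\mathbb E\frac{y}{1-by}.$$
The equations $e_1=e_2=0$ are self-averaging identities of the kind introduced by Ghirlanda and Guerra, and by De Sanctis and Franz in the diluted case [12]. Let $y'$ be a copy of $y$ independent of the table, and let $\mathcal G_L=\{1/L,\dots,(L-1)/L\}$.

**Lemma 2.** *If $e_1=e_2=0$ on $[0,1)^2$, then $\mathbb E\,\ell(tz)\ge\mathbb E\,\ell(txy')$ for all $t\in[0,1)$. Moreover, for each $\delta\in(0,1)$ there are $L\ge\delta^{-2}$ and $\Gamma<\infty$ such that every random table satisfies, for all $t\in[0,1-\delta]$,*
$$\mathbb E\,\ell(tz)\ge\mathbb E\,\ell(txy')-\delta-\Gamma\sum_{a,b\in\mathcal G_L}(|e_1|+|e_2|). \tag{3}$$

*Proof.* The *diagonal* of a series $\sum f_{rr'}a^rb^{r'}$ is $\sum f_{rr}t^r$. Expanding in powers of $ax+by$, the diagonal of $1/Z_{ab}$ is
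$$\sum_{n\ge0}\binom{2n}{n}\frac{(txy)^n}{(1+tz)^{2n+1}}=\Delta^{-1/2},\qquad \Delta=(1+tz)^2-4txy .$$
We have $\Delta\ge(1+tz)^2-t(x+y)^2\ge Z_{\sqrt t\sqrt t}^{\,2}\ge(1-\sqrt t)^4$. All expectations below are therefore real analytic on $[0,1)$, and identities between their Taylor series at zero hold on the whole interval. Put
$$w=\frac{1-tz}{\sqrt\Delta}>0,\qquad g=\frac{1+tz}{1-tz}>0 .$$

The equation $e_1=0$ says that $\mathbb E[a\partial_a\ln Z_{ab}]$ does not depend on $b$. It vanishes at $a=0$, so its diagonal is zero. The series $b\partial_b\ln Z_{ab}$ has the same diagonal as $a\partial_a\ln Z_{ab}$, and
$$\frac{1-abz}{Z_{ab}}=1-a\partial_a\ln Z_{ab}-b\partial_b\ln Z_{ab}.$$
Taking diagonals gives $\mathbb Ew=1$. Since $t\partial_t\Delta=\Delta-1+t^2z^2$, we have $t\partial_tw=\frac12g(w^3-w)$. Differentiating $\mathbb Ew=1$ then gives
$$\mathbb E[g(w^3-w)]=0 .$$

The diagonal of $e_2=0$, multiplied by $t$, reads
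$$\mathbb E\Big[\frac{tz}{1-tz}\,w\Big]=\mathbb E\frac{txy'}{1-txy'} .$$
Now $tz/(1-tz)=(g-1)/2$, and the three identities combine to
$$\mathbb E\frac{tz}{1-tz}-\mathbb E\frac{txy'}{1-txy'}=\tfrac12\mathbb E[g(1-w)]=\tfrac14\mathbb E[g(w-1)^2(w+2)]\ge0 .$$
Dividing by $t$ and integrating proves the first assertion.

Tables form a compact set. The functions $e_1,e_2$ are continuous under weak convergence of the law, and equicontinuous on compact subsets of $[0,1)^2$. Hence, for all large $L$, errors of at most $1/L$ on $\mathcal G_L^2$ imply (3) without its last term. Otherwise a weak limit of counterexamples would contradict the first assertion. If some error exceeds $1/L$, then (3) is trivial with $\Gamma=L\ln(2/\delta)$. ∎

This lemma replaces the synchronization of species, which is usually deduced from ultrametricity [13,9]. It needs no information on replica symmetry breaking.

We now turn to the **proof of Theorem 1**, with $\omega$ as in (1). Following Mourrat [9], we optimize over external fields at every stage of an interpolation, and extract concentration from the second-order condition at the optimum. Here each variable has its own fields.

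Let $\Lambda_\delta=\mathbb E\,\ell((1-\delta)p_1\cdots p_K)$, which increases to $\Lambda$ as $\delta\to0$. We fix constants in the following order:

- $\delta<1/2$ such that $\alpha_c\Lambda-\alpha(\Lambda_\delta-3K\delta)\le-3\delta$.
- $L$ and $\Gamma$ from Lemma 2, with $\mathcal G=\mathcal G_L$.
- $\varepsilon\le1$ such that $2CL\varepsilon(\alpha_c\Lambda+2)\le\delta^2$.
- $\eta\le1$ such that $\eta\sum_{b\in\mathcal G}(1+\ell(b))\le\delta$, and $H=(3+\ln L)/\varepsilon$.

Afterwards we choose a small $m\in(0,1)$, and finally $\rho_0$. Constants in $O(\cdot)$ may depend on everything chosen before $m$, but not on $m$, $N$ or $W$.

Take a formula of density $u\in[0,\alpha]$. For each variable $i$ and each $b\in\mathcal G$, add a Poisson number $n_{ib}$ of *warnings*, with mean $h_{ib}$. Each warning is a literal of $i$ with a fair sign. It has weight $be^{\theta_{ib}}$ when active and $1-b$ when inactive. Let $Z$ be the total weight of the sets $\tau$ of active warnings for which the clauses and the literals in $\tau$ can all be satisfied. Set
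$$\phi(u,h,\theta)=\frac1m\ln\mathbb EZ^m,$$
$$\Psi(u)=\max_{\eta\le h_{ib}\le H,\ |\theta_{ib}|\le1}\Big\{\phi(u,h,\theta)+\sum_{i,b}\Big[P(b)h_{ib}-\frac\varepsilon2h_{ib}^2-\frac{\theta_{ib}^2}{2m}\Big]\Big\}.$$
Choosing $h_{ib}=\eta$ and $\theta=0$, and keeping only $\tau=\emptyset$, gives
$$\Psi(\alpha)\ge\frac1m\ln\Pr(\text{satisfiable})-\delta N. \tag{4}$$

Write $\mathbb E^*$ for the average over clauses and warnings tilted by $Z^m$, and $\langle\cdot\rangle$ for the weighted average over the admissible sets $\tau$. For a disjunction $T$, let $\chi_T(\tau)=1$ if no solution of the clauses and of $\tau$ satisfies $T$, and let $\chi_T(\tau)=0$ otherwise. Put $x_T=\langle\chi_T\rangle$.

Adding the clause $T$ multiplies $Z$ by $1-x_T$. Adding a warning $J$ of type $(i,b)$ multiplies it by
$$R=1-b+be^{\theta_{ib}}(1-x_J)\in[1-b,e].$$
For a function $F$ of the system $\Phi$ and one of its warnings, the Mecke formula for Poisson processes becomes
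$$\mathbb E^*\sum_{J\text{ of type }(i,b)}F(\Phi,J)=h_{ib}\,\mathbb E^*\big[R^m\,F(\Phi+J,J)\big], \tag{5}$$
where on the right $J$ is a new literal of $i$ with a fair sign. Note that $R^m=1+O(m)$.

Fix $u$ and a maximizer $(h,\theta)$. It has three properties.

*The parameters $\theta$ are small, and the active warnings have bounded covariance.* Let $n^+_{ib}$ count the active warnings of type $(i,b)$. By (5), $\partial\phi/\partial\theta_{ib}=\mathbb E^*\langle n^+_{ib}\rangle$ lies in $[0,eH]$. For small $m$ the maximizer is thus interior in $\theta$, with $0\le\theta_{ib}\le eHm$.

The Hessian of $\phi$ in $\theta$ is $\mathbb E^*\mathrm{Cov}_\tau(n^+)+m\,\mathrm{Cov}^*(\langle n^+\rangle)$. At the maximum it is at most $m^{-1}I$. So under the joint law of the system and of $\tau$,
$$\mathrm{Cov}(n^+)\preceq m^{-2}I. \tag{6}$$

*Each variable is almost as costly to constrain as SP predicts.* We have $\partial\phi/\partial h_{ib}=(\mathbb E^*R^m-1)/m\le2$ and $P(b)\le\ln L$. Therefore $h_{ib}<H$, and the derivative in $h_{ib}$ of the maximized expression is nonpositive. For a literal $J$ of $i$ with a fair sign, this says
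$$\mathbb E^*\ell(bx_J)\ge P(b)-\varepsilon h_{ib}-O(m),\qquad b\in\mathcal G.$$
Any $b\in[0,1-\delta]$ can be rounded down to $\mathcal G\cup\{0\}$. Since $P'\le1/\delta$ on this interval and $L\ge\delta^{-2}$,
$$\mathbb E^*\ell(bx_J)\ge P(b)-\delta-\varepsilon\sum_{b'}h_{ib'}-O(m),\qquad 0\le b\le1-\delta. \tag{7}$$

*The fields are not too large.* Removing all clauses increases $\phi$ and decouples the variables. Variable $i$ then contributes $-S(\omega_i)+O(m)$, where $\omega_i$ puts mass $h_{ib}/2$ at each $b\in\mathcal G$. Lemma 1 and (2) give
$$\Psi(u)\le N(\alpha_c\Lambda+O(m))-\frac\varepsilon2\sum_{i,b}h_{ib}^2. \tag{8}$$
If $\Psi(u)\ge-N$ and $m$ is small, it follows that $\varepsilon\sum h_{ib}^2\le2N(\alpha_c\Lambda+2)$. By Cauchy–Schwarz and the choice of $\varepsilon$, for each position $j$,
$$\varepsilon\sum_iW(i_j=i)\sum_bh_{ib}\le\delta. \tag{9}$$

We next check the hypotheses of Lemma 2 at this maximizer. Fix a disjunction $T$ and a probability vector $\pi$ on the variables. Let $J$ be a literal with a fair sign whose variable has law $\pi$. Put $x=x_T$ and $y=x_J$, and let $\kappa$ be the probability under $\langle\cdot\rangle$ that no solution satisfies both $T$ and $J$. This defines a table, whose randomness comes from $\mathbb E^*$ and from $J$. Because $\chi_{T\vee J}=\chi_T\chi_J$, we have $\kappa\ge x+y-x_{T\vee J}$, that is,
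$$x_{T\vee J}\ge z. \tag{10}$$

Suppose that $J$ is added as a warning with parameter $b$. Up to errors $O(m)$ coming from $\theta$:

- $x_T$ becomes $(x-bz)/(1-by)$.
- The new warning is active with probability $b(1-y)/(1-by)$.
- It is active and $\chi_T=1$ with probability $b(x-z)/(1-by)$.

For $b\in\mathcal G$, consider the averages
$$\bar n=\sum_i\pi_i\frac{n_{ib}}{h_{ib}},\qquad \bar n^+=\sum_i\pi_i\frac{n^+_{ib}}{h_{ib}}.$$
Applying (5) once gives $\mathbb E^*\bar n=1+O(m)$. Applying it twice gives $\mathbb E^*\bar n^2\le e^{2m}+e^m\|\pi\|_2^2/\eta$. Thus $\mathbb E^*|\bar n-1|=O(\sqrt m+\|\pi\|_2)$. By (6), $\bar n^+$ has standard deviation at most $\|\pi\|_2/(m\eta)$. Three further applications of (5) give, for $a\in\mathcal G$ and up to $O(m)$,
$$\mathbb E^*\frac{\bar n\,x}{1-ax}=\mathbb E\frac{x-bz}{Z_{ab}},\qquad \mathbb E^*\frac{\langle\chi_T\bar n^+\rangle}{1-ax}=b\,\mathbb E\frac{x-z}{Z_{ab}},\qquad \mathbb E^*\langle\bar n^+\rangle=b\,\mathbb E\frac{1-y}{1-by}.$$
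Replace $\bar n$ by $1$ in the first relation, and $\bar n^+$ by its mean in the second. Up to $O(\sqrt m+\|\pi\|_2/m)$ we obtain
$$\mathbb E\frac{x-bz}{Z_{ab}}=\mathbb E\frac x{1-ax},\qquad \mathbb E\frac{x-z}{Z_{ab}}=\mathbb E\frac x{1-ax}\;\mathbb E\frac{1-y}{1-by}.$$
The first equation is $e_1=0$. The difference of the two is $(1-b)e_2=0$. Lemma 2 and (10) therefore yield
$$\mathbb E^*\ell(t\,x_{T\vee J})\ge\mathbb E\,\ell(txy')-\delta-O(\sqrt m+\|\pi\|_2/m),\qquad 0\le t\le1-\delta. \tag{11}$$
No averaging over $T$ was needed. This is why the ensemble need not have any block structure.

We can now replace the literals of a new clause by independent surveys, one at a time. Suppose that $\Psi(u)\ge-N$. Let $T_j$ be the disjunction of the first $j$ literals of the clause, with $x_{T_0}=1$, and set
$$G_j=\mathbb E^*\ell\big((1-\delta)\,x_{T_j}\,p_{j+1}\cdots p_K\big),$$
where the average includes the clause and the surveys. Thus $G_0=\Lambda_\delta$.

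Condition on $T_{j-1}$ and on $t=(1-\delta)p_{j+1}\cdots p_K$, and let $\pi$ be the conditional law of $i_j$. For $j\ge2$, inequality (11) separates the last literal from the others, and $\mathbb E\|\pi\|_2\le\sqrt{\rho_0}$. For $j=1$ there is nothing to separate. Since $y'$ is independent of $x$, we may apply (7) with $b=tx$, which replaces $y'$ by a survey $p_j$. After averaging and using (9),
$$G_j\ge G_{j-1}-3\delta-O(\sqrt m+\sqrt{\rho_0}/m).$$
The effect of adding clauses is then
$$\frac{\partial\phi}{\partial u}=-N\,\mathbb E^*\frac{1-(1-x_{T_K})^m}{m}\le-N(G_K-O(m))\le-N\Big(\Lambda_\delta-3K\delta-O\big(\sqrt m+\sqrt{\rho_0}/m\big)\Big).$$

The function $\Psi$ is nonincreasing and Lipschitz. Wherever it is differentiable, its derivative equals $\partial\phi/\partial u$ at any maximizer. Either $\Psi(\alpha)<-N$, or the last bound holds throughout $[0,\alpha]$. In the second case we integrate it, starting from (8) at $u=0$:
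$$\frac{\Psi(\alpha)}N\le\alpha_c\Lambda-\alpha(\Lambda_\delta-3K\delta)+O\big(\sqrt m+\sqrt{\rho_0}/m\big). \tag{12}$$
Choose $m$, and then $\rho_0$, so that the error is at most $\delta$. In both cases $\Psi(\alpha)\le-2\delta N$. By (4), the formula is satisfiable with probability at most $e^{-m\delta N}$.

For the energy, fix $\alpha_c<\alpha_1<\alpha_2<\alpha$ and apply this bound at density $\alpha_1$. Whp the formula has at least $M=\lceil\alpha_2N\rceil$ clauses. If $E_0<\gamma N$, we can delete $\lfloor\gamma N\rfloor$ of the first $M$ clauses and leave a satisfiable list. For small $\gamma$, a given list of this length is longer than the Poisson formula of density $\alpha_1$ with probability at least $1/2$, so it is satisfiable with exponentially small probability. For sufficiently small $\gamma$ this outweighs the $\binom M{\lfloor\gamma N\rfloor}$ possible deletions. Theorem 1 follows. ∎

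We come to the **proof of Theorem 2**. When $\max_s|D_s-1|\to0$ we have $C(W)\le K\max_sD_s$ and $\rho(W)\le1/(\min_sN_s-K)\to0$. The statements for $\alpha>\alpha_c$ are thus cases of Theorem 1.

For $\alpha<\alpha_c$ we combine the combinatorial interpolation of Bayati, Gamarnik and Tetali [14] with the arithmetic–geometric mean comparison of Bates and Sohn [10]. Fix $\alpha<\alpha'<\alpha_c$. For $r\in[0,1]$, take clauses from $W$ at density $r\alpha$, together with an independent uniform formula of density $(1-r)\alpha'$ inside each block.

Let $v_s$ be the number of variables of block $s$ that have the same value in all ground states. A new clause raises $E_0$, by one, exactly when all ground states violate it. For a clause drawn from $W$, this has probability at most
$$2^{-K}\,\mathbb E_{\text{pattern}}\prod_{j}\frac{v_{s_j}}{N_{s_j}}\le2^{-K}\sum_s\frac{N_s}ND_s\Big(\frac{v_s}{N_s}\Big)^K .$$
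For a clause inside block $s$, the probability is $2^{-K}\binom{v_s}K/\binom{N_s}K$. Treating bounded and large values of $v_s$ separately, we have for large $N$
$$\alpha D_s\Big(\frac{v_s}{N_s}\Big)^K\le\alpha'\binom{v_s}K\Big/\binom{N_s}K+O(N_s^{-K}).$$
Hence the derivatives in $r$ of $\mathbb EE_0$ and of $\Pr(E_0>0)$ are both at most $O(\sum_sN_s^{1-K})$. This is $o(1)$ in case (a) and $o(N)$ in case (b).

At $r=0$ the formula is a disjoint union of uniform formulae of density $\alpha'$. By [7] it is satisfiable whp in case (a), and its mean ground state energy is $o(N)$ in case (b). The same conclusions therefore hold at $r=1$.

It remains to treat unequal degrees in (a). From now on $D_s$ denotes its limit, so that $\sum_s\nu_sD_s=1$. Attach to block $s$ the measure $\lambda_s\omega$, with its survey $p^{[\lambda_s]}$ and its function $P^{[\lambda_s]}$. Repeat the proof of Theorem 1 with two changes:

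- In the definition of $\Psi$, use $P^{[\lambda_s]}$ for the variables of block $s$. Since $\sigma'(\lambda)=2\int P^{[\lambda]}d\omega$, Lemma 1 replaces $\alpha_c\Lambda$ in (8) by $\sum_s\nu_s[\lambda_s\sigma'(\lambda_s)-\sigma(\lambda_s)]$.
- Condition on the pattern before replacing literals, and give $p_j$ the law attached to block $s_j$. Each $\pi$ is then uniform on a block with fewer than $K$ variables removed, so $\|\pi\|_2\to0$.

The formula is consequently unsatisfiable whp as soon as
$$\alpha\;\mathbb E\,\ell\Big(\prod_{j=1}^Kp_j^{[\lambda_{s_j}]}\Big)>\sum_s\nu_s\big[\lambda_s\sigma'(\lambda_s)-\sigma(\lambda_s)\big]. \tag{13}$$
Both sides are smooth in the $\lambda_s$. Indeed, these parameters only change the means of finite Poisson lists, and the integrands are bounded by sums of $\ell(b)$ over those lists.

Take $\alpha=\alpha_c$ and $\lambda_s=1+r(D_s-1)$. At $r=0$ the two sides of (13) are equal, by (2). The derivative of the right side at $r=0$ is $\sigma''(1)\sum_s\nu_s(D_s-1)=0$. By (1),
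$$K\alpha_c\,\mathbb E\,\ell(p^{[\lambda]}p_2\cdots p_K)=\sigma'(\lambda),$$
so the derivative of the left side is
$$\sigma''(1)\sum_s\nu_sD_s(D_s-1)=\sigma''(1)\sum_s\nu_s(D_s-1)^2>0 .$$
Thus (13) holds at $\alpha_c$ for a small $r>0$, and hence also at a slightly smaller density. ∎

Let us collect what has been obtained for structured random $K$-SAT, for every $K\ge3$:

- The SP threshold is an upper bound for all ensembles with bounded $C(W)$ and small $\rho(W)$, whatever their geometry.
- Among ensembles with finitely many blocks, it is attained exactly by those with equal mean degrees. In particular, three-partite random 3-SAT has threshold $4.26678\ldots$
- The interpolation bound at zero energy holds without convexity, by an elementary correlation inequality.

Several questions remain. The matching lower bound uses blocks, and we do not know whether it holds for every ensemble with equal degrees and $\rho(W)\to0$. Theorem 1 does not cover hypergraphs in which $K-1$ variables of a clause determine the last one. The natural conjecture is that every hypergraph with the Poisson tree as its local limit has, with random signs, a vanishing ground state energy density exactly up to $\alpha_c$. Finally, our results concern the existence of solutions and say nothing about the cost of finding them, which can depend strongly on the structure [8].
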